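\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cf}{cf}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}

\title{Continuous Choice and Maximization:\\ On the Hyperspace Selection Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} A continuous rule for choosing a point from every non-empty closed subset of a space need not maximize anything. We show that on two classes of spaces its existence forces that of a rule which does. A separable metrizable space has a Vietoris-continuous choice function if and only if it has a continuous one-to-one utility function that attains a maximum on every non-empty closed set. This solves Michael's hyperspace selection problem for these spaces. A countably compact or pseudocompact space has such a choice function if and only if it has a continuous linear order with the same property. This answers a question of Gutev and Nogura, and one of Gutev. We also show that continuous choice confines a metrizable space to small inductive dimension at most one, that it imposes no bound on a Tychonoff space, and that its availability on all open subspaces characterizes the zero-dimensional Polish spaces among separable metrizable ones.

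\medskip
\noindent{\it JEL Classification:} C00, D01. \quad {\it Mathematics Subject Classification:} 54B20, 54C65, 54F05, 54F45.

\tableofcontents
\newpage

\begin{quote}\small
There is nothing to prevent us from considering monotone selections for general topological spaces. \hfill Gutev (2026)
\end{quote}

\section{Introduction}

An agent must pick one alternative from every non-empty closed subset of a topological space, and her pick must vary continuously with the subset. On which spaces can she do so? This is the {\it hyperspace selection problem} of Michael (1951). There is one evident way to succeed: find a continuous linear order under which every such subset has a best element, and pick that element. Her choices are then {\it consistent} as well as continuous. This paper asks whether she can ever succeed on a space where that method is unavailable.

The antecedent literature shows that she cannot in three principal cases.
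\begin{enumerate}
\item On a connected space, Michael (1951), building on Eilenberg (1941), proved that every continuous choice function maximizes a continuous linear order.
\item On a compact space, van Mill and Wattel (1981) obtained such an order from continuous choice over pairs alone. Gutev (2008) settled the locally compact paracompact case.
\item On a strongly zero-dimensional metrizable space, completeness yields such an order (Engelking, Heath and Michael, 1968; see also Choban, 1970). Without complete metrizability there is no continuous choice function (van Mill, Pelant and Pol, 1996).
\end{enumerate}
The general question is Question 388 of Gutev and Nogura (2007). Its sequentially compact case is their Question 389, and a version for pseudocompact spaces is Problem 3.13 of Gutev (2014). Gutev (2026, Questions 1, 3 and 4) lists all three as open.

The work closest to ours supplies an order but no best elements. Continuous choice over pairs yields a continuous linear order on a second countable space (Gutev, 2007) and on a countably compact space (Motooka, 2019). The remaining step is a substantial one: the real line has a continuous linear order, but no continuous choice function on its closed sets.

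Our contributions are the following.
\begin{enumerate}
\item We determine all separable metrizable spaces with a continuous choice function. They are the graphs of left-continuous functions over suitable sets of reals, and Question 388 has a positive answer for them.
\item We answer Question 389 and Problem 3.13 in full, both affirmatively.
\item We bound the dimension of metrizable and of strongly paracompact spaces with a continuous choice function, and show that there is no bound for Tychonoff spaces.
\item We answer, for separable spaces, the question of Gutev (2021, Question 1) on whether continuous choice on every $G_\delta$-subspace forces dimension zero.
\end{enumerate}

Section 2 fixes terms and lists the background results. Section 3 states and discusses the theorems, Section 4 draws some consequences, and Section 5 records their limits. All proofs are in Section 6.

\section{Notational and Conceptual Preliminaries}

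Spaces are Hausdorff, and the space $X$ of alternatives is non-empty. Pseudocompact spaces are Tychonoff. A {\it menu} is a non-empty closed subset of $X$. The set $\mathcal F(X)$ of menus carries the Vietoris topology, generated by the sets $\{S: S\subset U\}$ and $\{S: S\cap U\ne\emptyset\}$ with $U$ open.

\begin{definition}
A choice function, or selection, is a map $f:\mathcal F(X)\to X$ with $f(S)\in S$ for every menu $S$. It is consistent if $f(T)\in S\subset T$ implies $f(S)=f(T)$. Its base relation is given by $x\preceq y$ if and only if $f(\{x,y\})=y$.
\end{definition}

The base relation is complete and anti-symmetric, and may have cycles. We write $\prec$ for its strict part. If $f$ is continuous, then $\preceq$ has a closed graph. In particular its {\it sections} $\{z:z\preceq x\}$ and $\{z:x\preceq z\}$ are closed, and those of $\prec$ are open.

\begin{definition}
A weak well-ordering of $X$ is a linear order with closed sections under which every menu has a greatest element. A space that has one is weakly well-orderable. If the order can be chosen so that the open order-convex sets form a base, the space is well-suborderable.\footnote{Topologists use least elements, call consistent choice functions {\it monotone}, and prefix both adjectives with ``topologically.'' Gutev and Nogura (2001a) call the first class {\it Sorgenfrey well-orderable}.}
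\end{definition}

A space is {\it totally disconnected} if clopen sets separate its points. It is {\it zero-dimensional at} $x$, or {\it rim-finite at} $x$, if $x$ has a base of open neighborhoods with empty, or finite, boundaries respectively. It is {\it scattered} if every non-empty subset has an isolated point, and {\it strongly paracompact} if every open cover has a star-finite open refinement. Regular Lindel\"of spaces are strongly paracompact. A {\it $\sigma$-discrete} set is a countable union of closed discrete sets. We write $\ind$ and $\dim$ for the small inductive and covering dimensions, for which our reference is Engelking (1995).

We rely on the following known facts.
\begin{enumerate}[(F1)]
\item Maximizing a weak well-ordering defines a continuous choice function (Michael, 1951, Lemma 7.5.1).
\item A continuous choice function on a connected space maximizes its base relation, which is a linear order (Michael, 1951, Lemmas 7.2 and 7.3).
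\item On a connected space, two complete anti-symmetric relations with closed sections are equal or mutually inverse (Eilenberg, 1941; for this form, see Khan and Uyan{\i}k, 2018, Theorem 4).
\item In a space with a continuous choice function, each component is an intersection of clopen sets (Gutev and Nogura, 2001b, Theorem 4.1).
\item A metrizable space with a continuous choice function is completely metrizable (van Mill, Pelant and Pol, 1996, Corollary 3.5).
\end{enumerate}

\section{The Theory}

We begin with two equivalence theorems, turn to the dimension of the space, and end with a third equivalence theorem.

\subsection{A General Result on Separable Metrizable Spaces}

\begin{theorem}\label{t:sep}
For a separable metrizable space $X$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ has a continuous choice function.
\item $X$ has a continuous and consistent choice function.
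\item $X$ is weakly well-orderable.
\item Some continuous one-to-one function $u:X\to[0,1]$ attains a maximum on every menu.
\item $X$ is homeomorphic to the graph of a left-continuous function $\varphi:T\to[0,1]^{\mathbb N}$, where $T\subset[0,1]$ contains the limit of each of its increasing sequences.
\end{enumerate}
\end{theorem}

The substance is in (a)$\Rightarrow$(c). Unlike (F2), it does not say that the given choice function is consistent, which already fails on three isolated points. The order has to be built anew, and the construction may reverse the agent's own ranking on some components.

When the components are points, the proof gives a test that mentions neither orders nor choice functions.

\begin{proposition}\label{p:test}
A totally disconnected, complete and separable metric space has a continuous choice function if and only if, for every $\eps>0$, every non-empty subset $Q$ meets a clopen set $V$ such that $\diam V<\eps$ or $V\cap Q$ is a singleton.
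\end{proposition}

\subsection{Countable Compactness and Pseudocompactness}

\begin{theorem}\label{t:cc}
For a countably compact or pseudocompact space $X$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ has a continuous choice function.
\item $X$ has a continuous and consistent choice function.
\item $X$ is weakly well-orderable.
\end{enumerate}
If $X$ is regular, they are also equivalent to $X$ being well-suborderable.
\end{theorem}

Sequentially compact spaces are countably compact, so this answers Question 389. The last sentence answers Problem 3.13. In a compact space every continuous linear order is a weak well-ordering. That fails under countable compactness, as the usual order on the countable ordinals shows. This is the step that separates Theorem \ref{t:cc} from the orderability theorems of Artico et al.\ (2002), Garc\'ia-Ferreira and Sanchis (2004) and Motooka (2019).

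\subsection{The Dimension of the Space of Alternatives}

\begin{theorem}\label{t:dim}
Let $X$ have a continuous choice function.
\begin{enumerate}[\upshape(a)]
\item If $X$ is metrizable, then it is rim-finite at every point outside a $\sigma$-discrete set, and $\ind X\le1$.
\item If $X$ is strongly paracompact, then $\dim X\le1$.
\end{enumerate}
\end{theorem}

In a separable space the exceptional set is countable. It need not be empty, and the bounds cannot be lowered even for totally disconnected spaces.

\begin{example}\label{e:kur}
Write a point of the Cantor set as a finite or infinite sum $t=\sum_j 2/3^{k_j}$ with $k_1<k_2<\cdots$, and put $\varphi(t)=\sum_j(-1)^{k_j}/2^j$. The graph $K$ of $\varphi$ is totally disconnected, and Kuratowski (1932) showed that it is one-dimensional. Where the sum is infinite, $\varphi$ is continuous. Where it is finite, $t$ is isolated from the left. So $\varphi$ is left-continuous, and $K$ has a continuous choice function by Theorem \ref{t:sep}.
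\end{example}

Some hypothesis on the space is needed in both parts of Theorem \ref{t:dim}, even for consistent choice.

\begin{theorem}\label{t:big}
For every $n\in\{1,2,\dots,\infty\}$ there is a scattered Tychonoff space $X$ with a continuous and consistent choice function such that $\ind X=n$ and $\dim\beta X\ge n$.
\end{theorem}

\subsection{A Return to Dimension Zero}

By Example \ref{e:kur}, continuous choice on a totally disconnected space does not force dimension zero. Continuous choice on all its open subspaces does.

\begin{theorem}\label{t:her}
For a separable metrizable space $X$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $X$ is zero-dimensional and completely metrizable.
\item Every non-empty $G_\delta$-subspace has a continuous choice function.
\item Every non-empty open subspace has a continuous choice function.
\end{enumerate}
\end{theorem}

It was known that under (c) the space is totally disconnected and every non-empty open set contains a non-empty clopen one; see Gutev (2021, Section 4).

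\section{Applications of the Theory}

\subsection{Closed Menus and Compact Menus}

Nishimura and Ok (2014) rule out continuous choice from finite menus on compact or path-connected metric spaces of dimension at least two. For closed menus, Theorem \ref{t:dim}(a) needs neither compactness nor connectedness. Moreover, completeness and dimension one do not allow passage from compact menus to closed ones. Consider the complete Erd\H os space
\[
\{x\in\ell^2: x_i\in\{0,1,\tfrac12,\tfrac13,\dots\}\text{ for all } i\}.
\]
It maps continuously and one-to-one into the Cantor set, so maximization gives continuous choice from its compact menus. By the argument of Erd\H os (1940), its non-empty clopen subsets are unbounded. Proposition \ref{p:test}, with $Q$ the whole space, therefore excludes continuous choice from closed menus.

\subsection{Joint Decisions}

A totally disconnected space is zero-dimensional wherever it is rim-finite, since finitely many boundary points can be cut off by a clopen set. Let $Y$ be any uncountable, totally disconnected and separable metrizable space, and let $K$ be as in Example \ref{e:kur}. Then $K\times Y$ fails to be zero-dimensional at uncountably many points. By Theorem \ref{t:dim}(a) it has no continuous choice function. In particular $K\times K$ has none, although each factor has one and the product has a continuous linear order.

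\section{Concluding Remarks}

On a connected space, continuity makes an agent consistent. On a separable metrizable or countably compact space, it guarantees that she could have been consistent without losing continuity.

We have not settled Question 388 outside the classes of Theorems \ref{t:sep} and \ref{t:cc}. For non-separable metrizable spaces, we bound the small inductive dimension but not the covering dimension, and we do not decide Gutev's question on $G_\delta$-subspaces. In the metrizable cases the obstacle is that a cover by clopen sets need not have a disjoint open refinement.

\section{Proofs of the Results}

We start with two lemmata on choice from finite menus. The second drives Theorems \ref{t:dim}, \ref{t:sep} and \ref{t:her}, which we prove in that order. The transfinite arguments for Theorems \ref{t:cc} and \ref{t:big} come last.

In the lemmata, $f$ is a continuous choice function on $X$. A {\it run} is a finite or infinite sequence $x_1,x_2,\dots$ with $f(\{x_1,\dots,x_k\})=x_k$ for every $k$.\footnote{Testing a selection against a growing sequence of finite sets is a device of Engelking, Heath and Michael (1968), developed further by van Mill, Pelant and Pol (1996).}

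\begin{lemma}\label{l:basic}
\begin{enumerate}[\upshape(a)]
\item On the set of tuples $(x_1,\dots,x_m,y_1,\dots,y_n)$ with $x_i\ne y_j$ for all $i,j$, the truth value of
\[
f(\{x_1,\dots,x_m,y_1,\dots,y_n\})\in\{x_1,\dots,x_m\}
\]
is locally constant.
\item If $E\ne\emptyset$ and $U$ is a neighborhood of $f(\cl E)$, there is a finite $F\subset E$ such that $f(S)\in U$ for all menus $S$ with $F\subset S\subset\cl E$.
\item Every infinite run converges.
\end{enumerate}
\end{lemma}

\begin{proof}
The chosen point is a continuous function of the tuple. Hence the tuples at which it is some $x_i$ form a closed set, as do those at which it is some $y_j$. This gives (a). For (b), take a basic Vietoris neighborhood of $\cl E$ that $f$ maps into $U$. Pick a point of $E$ in each of the finitely many open sets that its members must meet. For (c), apply (b) to the set of terms of the run.
\end{proof}

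\begin{lemma}\label{l:key}
Let $\mathcal B$ be a family of open sets that contains $X$ and is closed under finite intersections and under passage to relatively clopen subsets. Let $Q$ be a non-empty set whose distinct points have disjoint neighborhoods in $\mathcal B$. Then for every continuous pseudometric $d$ and every $\eps>0$, the set $Q$ meets some $V\in\mathcal B$ such that $\diam V<\eps$ or $V\cap Q$ is a singleton.
\end{lemma}

\begin{proof}
Suppose not. We contradict Lemma \ref{l:basic}(c) by building a run with $d(x_n,x_{n+1})\ge\eps/3$ for all $n\ge1$. At stage $n$ we have $A=\{x_1,\dots,x_n\}$ and a set $V\in\mathcal B$ such that
\begin{equation}\label{eq:state}
V\cap Q\ne\emptyset,\qquad V\cap A=\emptyset,\qquad f(A\cup\{v\})=v\ \text{ for all }v\in V.
\end{equation}
Begin with $A=\emptyset$ and $V=X$.

Pick $x\in V\cap Q$. By Lemma \ref{l:basic}(a), the set $\{y\in V: f(A\cup\{x,y\})\in\{x,y\}\}$ belongs to $\mathcal B$. It contains $x$, and therefore a second point of $Q$. Name these two points $p$ and $q$ so that $f(A\cup\{p,q\})=p$. Give them disjoint neighborhoods $V_p,V_q\in\mathcal B$ inside $V$.

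The set $\{z\in V_q: f(A\cup\{p,z\})=p\}$ belongs to $\mathcal B$ and contains $q$, so its diameter is at least $\eps$. Choose $x_{n+1}$ in it, at distance at least $\eps/3$ from $x_n$ if $n\ge1$. By (\ref{eq:state}), this extends the run. Finally, the set
\[
\{v\in V_p: f(A\cup\{x_{n+1},v\})=v\}
\]
belongs to $\mathcal B$ and contains $p$. It satisfies (\ref{eq:state}) at stage $n+1$.
\end{proof}

The dimension bounds need one further observation.

\begin{lemma}\label{l:cut}
Let $D\subset X$ be dense and $x\ne y$. There is an open set $V$ with $x\in V$ and $y\notin\cl V$ whose boundary is empty or a single point of $D$.
\end{lemma}

\begin{proof}
Inverting the relation if necessary, assume $x\prec y$. The set of $w$ with $x\prec w\prec y$ or $y\prec w\prec x$ is open. If it is non-empty, pick $w\in D$ in it, and let $V$ be whichever of $\{z:z\prec w\}$ and $\{z:w\prec z\}$ contains $x$. If it is empty, then $\{z:z\preceq x\}=\{z:z\prec y\}$. This set is clopen and serves as $V$.
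\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:dim}]
For a continuous pseudometric $d$ and $\eps>0$, let $N(d,\eps)$ be the closed set of points that have no open neighborhood with finite boundary and diameter less than $\eps$. By Lemma \ref{l:cut}, we may apply Lemma \ref{l:key} to the family of open sets with finite boundary and to any non-empty $Q\subset N(d,\eps)$. Thus $N(d,\eps)$ is scattered.

\smallskip
\noindent{\it Claim. If $L$ is closed, nowhere dense and disjoint from $N(d,\eps)$, then $L$ is covered by relatively clopen sets of diameter less than $\eps$.}

\smallskip
Let $x\in L$, and let $V$ be an open neighborhood of $x$ of diameter less than $\eps$ with boundary $\{y_1,\dots,y_k\}$. Lemma \ref{l:cut}, with $D=X\setminus L$, gives open sets $V_i\ni x$ with $y_i\notin\cl{V_i}$ and $\partial V_i\cap L=\emptyset$. The boundary of $V\cap V_1\cap\dots\cap V_k$ misses $L$, which proves the claim.

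\smallskip
(a) Let $d$ be a compatible metric and $M=\bigcup_k N(d,1/k)$. Then $X$ is rim-finite outside $M$. A scattered set can be well-ordered so that each point is at positive distance from the set of later points. The points for which this distance is at least $1/j$ form a closed discrete set. Hence $M$ is $\sigma$-discrete.

By the countable sum and separation theorems (Engelking, 1995, Section 4.1), $\dim M\le0$, and every point of $X$ has arbitrarily small open neighborhoods whose boundaries miss $M$. These boundaries are closed and nowhere dense, so the claim gives them $\ind\le0$. Thus $\ind X\le1$.

\smallskip
(b) The space is normal. By the theorem on partitions (Engelking, 1995, Theorem 3.2.6), it suffices to find disjoint partitions between any two pairs $(A_1,B_1)$ and $(A_2,B_2)$ of disjoint closed sets. Let $g$ be a continuous function equal to $0$ on $A_2$ and to $1$ on $B_2$. Put $d(x,y)=|g(x)-g(y)|$ and $N=N(d,1)$.

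A scattered paracompact space has $\dim\le0$ (Telg\'arsky, 1968). So $N$ splits into disjoint closed sets $N'\supset N\cap A_1$ and $N''\supset N\cap B_1$. Take an open set that contains $A_1\cup N'$ and whose closure misses $B_1\cup N''$. Its boundary $L$ is a nowhere dense partition between $A_1$ and $B_1$, and it misses $N$.

By the claim, $L$ has a relatively clopen cover no member of which meets both $A_2$ and $B_2$. Take a star-finite open refinement. Its chain components are countable, so they divide $L$ into clopen pieces, each covered by countably many members of the original cover. Make these members disjoint within each piece. It follows that $L$ splits into disjoint closed sets $L'\supset L\cap A_2$ and $L''\supset L\cap B_2$. Any partition between $A_2\cup L'$ and $B_2\cup L''$ misses $L$.
\end{proof}

We shall obtain the order in Theorem \ref{t:sep} as a limit of relations with small indifference classes.

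\begin{definition}
A ranking of a metric space is a complete and transitive relation with closed sections such that every menu has a greatest element, and every indifference class with more than one point is open. It is an $\eps$-ranking if all its classes have diameter less than $\eps$. A space that has an $\eps$-ranking is $\eps$-rankable.
\end{definition}

\begin{lemma}\label{l:ties}
\begin{enumerate}[\upshape(a)]
\item If the ties in each non-singleton class of a ranking are broken by a ranking of that class, the result is a ranking.
\item A closed subspace of an $\eps$-rankable space is $\eps$-rankable. So is a space covered by countably many clopen $\eps$-rankable sets.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-singleton class $C$ is clopen. The new sections at a point of $C$ are obtained by deleting $C$ from the old ones and adding a closed subset of $C$, so they are closed. The sections at other points are unchanged. To maximize on a menu, maximize on its intersection with the highest class it meets. This proves (a).

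The first part of (b) follows by restriction. For the second, make the sets disjoint, rank them in the order $U_1>U_2>\cdots$, and apply (a).
\end{proof}

\begin{lemma}\label{l:rank}
A separable metric space $X$ with a continuous choice function is $\eps$-rankable for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $G$ be the union of all $\eps$-rankable clopen sets. It is a union of components. By the Lindel\"of property and Lemma \ref{l:ties}(b), every clopen subset of $X$ contained in $G$ is $\eps$-rankable. So it suffices to show that $G=X$.

Suppose not, and let $Q$ consist of one point from each component outside $G$. By (F4), Lemma \ref{l:key} applies to $Q$ and the family of clopen sets. A clopen set of diameter less than $\eps$ lies in $G$. Hence we obtain a clopen set $V$ for which $C=V\setminus G$ is a single component.

We shall construct a ranking of $V$ in which every class is either a point of $C$ or a clopen set disjoint from $C$. By Lemma \ref{l:ties}(a), $V$ is then $\eps$-rankable, contrary to $V\not\subset G$.

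Since $V\setminus C=V\cap G$ is a Lindel\"of union of clopen sets, it is a disjoint union of clopen subsets $U_1,U_2,\dots$ of $X$, some possibly empty. If $C=\{p\}$, the ranking $U_1>U_2>\dots>p$ is as required. Assume from now on that $C$ has more than one point.

\smallskip
\noindent{\it Step 1: orienting $C$.} Let $A$ be finite and disjoint from $C$. By Lemma \ref{l:basic}(a) and the connectedness of the powers of $C$, the statement $f(A\cup F)\in F$ holds either for all non-empty finite $F\subset C$ or for none. In the first case say that $C$ {\it beats} $A$. Then, since finite sets are dense in $\mathcal F(C)$, the map $S\mapsto f(A\cup S)$ is a continuous choice function on $C$. By (F2) and (F3), it maximizes a linear order $\le_A$ that agrees on $C$ with $\preceq$ or with its inverse.

Call $A$ {\it admissible} if it is the set of terms of a finite, possibly empty, run outside $C$, and $C$ beats $A$. For such $A$ put
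\[
L(A)=\{z\notin A\cup C:\ f(A\cup\{z\})=z\ \text{ and $C$ beats }A\cup\{z\}\}.
\]
By Lemma \ref{l:basic}(a), this set is clopen in $X\setminus(A\cup C)$. Each $z\in L(A)$ extends the run and makes $A\cup\{z\}$ admissible. If all the sets $L(A)$ had diameter at least $\delta>0$, we could therefore build an infinite run with steps of length at least $\delta/3$, contrary to Lemma \ref{l:basic}(c).

So there are admissible sets $A_k$ with $\diam L(A_k)<1/k$, where $\diam\emptyset=0$. Passing to a subsequence, assume that all the orders $\le_{A_k}$ coincide. Let $\sqsubseteq$ be the relation on $X$, either $\preceq$ or its inverse, that agrees with them on $C$. Every menu in $C$ has a $\sqsubseteq$-greatest element.

\smallskip
\noindent{\it Step 2: dividing $V\setminus C$.} As $C$ is connected, each point outside it is $\sqsubseteq$-above all of $C$ or $\sqsubseteq$-below all of $C$. Accordingly $V\setminus C$ splits into an open upper part $H$ and an open lower part $L$. The sets $H_n=H\cap U_n$ are clopen in $X$.

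If $L$ is closed, put $M_0=L$ and $M_k=\emptyset$ for $k\ge1$. Otherwise $\cl L=L\cup\{a\}$, where $a$ is the $\sqsubseteq$-least point of $C$, because any point of $\cl L\cap C$ is weakly below all of $C$. In that case use (F4) to choose clopen sets $W_k\supset C$ that miss $A_k$, and put
\[
L_0=L,\qquad L_k=L_{k-1}\cap W_k\cap L(A_k),\qquad M_k=L_k\setminus L_{k+1}.
\]
Each $L_k$ is clopen in $L$. Fix $b\in C\setminus\{a\}$. For every $j$ we have $f(A_j\cup\{a\})=a$ and $f(A_j\cup\{a,b\})=b$. By Lemma \ref{l:basic}(a), $L_k$ therefore contains all points of $L$ sufficiently near $a$.

Hence $a\in\cl{L_k}$, and for $k\ge1$ the set $L_k$ lies within distance $1/k$ of $a$. Also $a\notin\cl{M_k}$. It follows that the sets $M_k$ are disjoint, cover $L$, and are clopen in $X$.

\smallskip
\noindent{\it Step 3: the ranking.} Order $C$ by $\sqsubseteq$, and arrange the other classes around it as
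\[
H_1>H_2>\cdots>C>\cdots>M_2>M_1>M_0 .
\]
At a point outside $C$, each section is a finite union of the clopen classes or the complement in $V$ of such a union. At a point of $C$, the sections are those of $\sqsubseteq$ in $V$. So all sections are closed.

A menu that meets $H\cup C$ has a greatest element, in the first $H_n$ it meets or else in $C$. A menu contained in $L$ meets only finitely many $M_k$, since otherwise it would contain $a$. It too has a greatest element.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:sep}]
(a)$\Rightarrow$(c). By (F5), fix a complete compatible metric. Lemmas \ref{l:ties} and \ref{l:rank} give rankings $R_1\supset R_2\supset\cdots$, each obtained from its predecessor by breaking ties, such that $R_n$ is a $1/n$-ranking. Their intersection is complete and transitive and has closed sections. It is anti-symmetric because the diameters of the classes tend to zero.

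For a menu $S$, the sets of $R_n$-greatest elements of $S$ are non-empty, closed and decreasing, and their diameters tend to zero. By completeness they have a common point. That point is the greatest element of $S$.

\smallskip
(c)$\Rightarrow$(b) follows from (F1), and (b)$\Rightarrow$(a) is immediate.

\smallskip
(c)$\Leftrightarrow$(d). A complete and transitive relation with closed sections on a second countable space has a continuous utility representation (Debreu, 1964), which may be rescaled into $[0,1]$. Conversely, a function as in (d) induces a weak well-ordering.

\smallskip
(d)$\Rightarrow$(e). Embed $X$ in $[0,1]^{\mathbb N}$, and put $T=u(X)$ and $\varphi=u^{-1}$. The map $x\mapsto(u(x),x)$ is a homeomorphism onto the graph of $\varphi$. Let $t_n\in T$ increase to $t$. On the closure of any subsequence of $(\varphi(t_n))$, the maximum of $u$ is $t$. So $t\in T$, and $\varphi(t)$ lies in the closure of every subsequence. Hence $\varphi(t_n)\to\varphi(t)$.

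\smallskip
(e)$\Rightarrow$(d). Let $u$ be the projection onto $T$. Given a menu $S$, take points of $S$ whose values increase weakly to $t=\sup u(S)$. They converge to $(t,\varphi(t))$, which therefore lies in $S$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p:test}]
Necessity is Lemma \ref{l:key} for the family of clopen sets. In a totally disconnected space, the proof of Lemma \ref{l:rank} uses the choice function only to obtain the stated condition. So that condition makes the space $\eps$-rankable for every $\eps$. Conclude as in (a)$\Rightarrow$(c) above, and apply (F1).
\end{proof}

For Theorem \ref{t:her}, say that sets $A$ and $B$ are {\it tied in} $Y$ if every relatively clopen subset of $Y$ that contains $A\cap Y$ meets $B$. The relation is symmetric, and we identify points with singletons. A space fails to be zero-dimensional at $x$ exactly when $x$ is tied to a closed set that omits $x$.

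\begin{lemma}\label{l:tied}
Let $Y$ be a totally disconnected separable metric space and $x\in Y$. Write $Y\setminus\{x\}$ as a disjoint union of clopen sets $K_1,K_2,\dots$ of $Y$.
\begin{enumerate}[\upshape(a)]
\item If two sets are tied in $Y$, then some point of $Y$ is tied to both.
\item If $x$ is tied in $Y$ to a closed set $B\not\ni x$, then each neighborhood $O$ of $x$ is tied to $B$ in infinitely many $K_m$.
\item If $x$ is tied in $Y$ to two closed sets, there are closed $Y',Y''\subset Y$ with $Y'\cap Y''=\{x\}$ in each of which $x$ is tied to both.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, then $Y$ is a countable disjoint union of clopen sets, each missing one of the two sets. The union of those that meet the first set shows that the two are not tied.

If (b) fails, then for almost all $m$ there is a clopen $P_m\subset K_m$ that contains $B\cap K_m$ and misses $O$. Put $P_m=K_m$ for the other $m$. Then $\bigcup_m P_m$ is clopen in $Y$, contains $B\cap Y$ and omits $x$, a contradiction.

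For (c), a set containing $x$ needs no attention. For each of the two sets $B$ that omits $x$, and each $j$, use (b) to pick two indices $m$ such that the $1/j$-ball about $x$ is tied to $B$ in $K_m$. Do so recursively, never using an index twice. Assign one of the two sets $K_m$ to $Y'$ and the other to $Y''$, and add $x$ to both. A clopen neighborhood of $x$ in either space contains the trace of one of the balls, and so meets $B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:her}]
Property (a) passes to $G_\delta$-subspaces, so Proposition \ref{p:test} gives (a)$\Rightarrow$(b). Clearly (b)$\Rightarrow$(c).

Assume (c) and fix a compatible metric $d$. By (F5), $X$ is completely metrizable. It is totally disconnected, since a continuous choice function exists after the removal of any one or two points (Gutev, 2021, Corollary 4.4). By a {\it pair} $(Y,x)$ we mean a closed set $Y$ and a point $x\in Y$ at which $Y$ is not zero-dimensional. We must show that there are no pairs.

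\smallskip
\noindent{\it Step 1.} Fix a non-empty closed set $B$ and $\eps>0$, and put $I=\{z:d(z,B)>\eps\}$. A {\it resolution} of a pair $(Y,x)$ consists of
\begin{enumerate}[(i)]
\item a set $T$ with $x\in T\subset Y$;
\item a set $E\subset T\setminus I$, closed and discrete in $X$, that meets every relatively clopen neighborhood of $x$ in $T$;
\item pairs $(Y_e,e)$ for $e\in E$, with $Y_e\subset Y$ and $Y_e\cap T=\{e\}$.
\end{enumerate}
A pair with $x\notin I$ has the resolution $T=E=\{x\}$, $Y_x=Y$. We claim that a pair also has a resolution if $x\in I$ and $x$ is tied to $B$ in $Y$.

Let $(Y,x)$ be a counterexample. Take closed balls $O_n$ about $x$ that miss $B$ and have radii tending to zero. By Lemma \ref{l:tied}(b), there are distinct pieces $C_n$ of a clopen partition of $Y\setminus\{x\}$ such that $O_n$ and $B$ are tied in $C_n$. By parts (a) and (c), there are closed sets $T_n,Y_n\subset C_n$ meeting in a single point $q_n$, which is tied to both $O_n$ and $B$ in each of them. One of $O_n$ and $B$ omits $q_n$, so $(Y_n,q_n)$ is a pair.

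Suppose infinitely many of these pairs have resolutions, with sets $T_n'$ and $E_n$. Taking unions over those $n$, put
\[
T=\{x\}\cup\bigcup(T_n\cup T_n'),\qquad E=\bigcup E_n,
\]
and retain the pairs $(Y_e,e)$. The family $\{C_n\}$ is locally finite away from $x$, and $E$ misses the neighborhood $I$ of $x$. So $E$ is closed and discrete. A relatively clopen neighborhood of $x$ in $T$ contains $T\cap O_n$ for large $n$. It therefore contains $q_n$, and so meets $E_n$. Condition (iii) holds because $T\cap Y_n=T_n'$. We have resolved $(Y,x)$, a contradiction.

Hence almost all $(Y_n,q_n)$ have no resolution. For those $n$ we have $q_n\in I$, so they are counterexamples too. Let $Q$ be the set of points occurring in counterexamples. A clopen subset of $X$ that contains $x\in Q$ meets $B$, and so has diameter greater than $\eps$. It also contains almost all the corresponding $q_n$, and so infinitely many points of $Q$. This contradicts Lemma \ref{l:key} and proves the claim.

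\smallskip
\noindent{\it Step 2.} Every pair satisfies the hypothesis of the claim for some $B$ and $\eps$. So every pair $(Y,x)$ has a resolution with $x\notin E$, and then $x\notin Y_e$ for all $e$. Intersecting each $Y_e$ with a small closed ball about $e$, we may assume that these sets form a discrete family.

Suppose a pair exists. Resolve it, resolve each of the resulting pairs, and continue. The sets in the $k$th generation form a discrete closed family. Let $F_k$ be their union, and let $Z=X\setminus\bigcap_kF_k$, an open set. The set $T$ belonging to a pair of generation $k$ meets $F_{k+1}$ only in $E$, and $E$ misses $F_{k+2}$. So all the sets $T$ lie in $Z$.

Let $Q$ now be the set of the points of all pairs constructed. Each generation contributes a closed discrete set, and those from generation $k$ onward lie in $F_k$. So $Q$ is closed and discrete in $Z$, and hence countable. By Tietze's theorem, $Z$ has a continuous pseudometric in which distinct points of $Q$ are at distance at least $1$. By (ii), every clopen subset of $Z$ that meets $Q$ contains at least two of its points. Lemma \ref{l:key} shows that $Z$ has no continuous choice function, contrary to (c).
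\end{proof}

The proof of Theorem \ref{t:cc} sorts the space by successive comparisons, in the manner of van Mill and Wattel (1981). Its first step recovers the orderability theorem of Motooka (2019). We include that step because the second one needs this particular order.

\begin{proof}[\bf Proof of Theorem \ref{t:cc}]
By (F1), (c)$\Rightarrow$(b)$\Rightarrow$(a). Assume (a), and let $f$ be a continuous choice function. A pseudocompact space with continuous choice over pairs is countably compact (Garc\'ia-Ferreira and Sanchis, 2004; see Gutev, 2023, Section 2). So $X$ is countably compact in either case.

We use the following fact, which underlies van Douwen (1990). If $R$ is anti-symmetric with closed sections, and $x_n\,R\,x_m$ whenever $n<m$, then $(x_n)$ converges. Indeed, any two cluster points are related in both directions, and a sequence with a unique cluster point in a countably compact space converges. We call such sequences monotone.

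Fix a well-ordering of the set $X$. Define sets $I_s$ for binary sequences $s$ of ordinal length, beginning with $I_\emptyset=X$. If $I_s\ne\emptyset$, let $a_s$ be its first point, and put
\[
I_{s0}=\{z\in I_s: z\prec a_s\},\qquad I_{s1}=\{z\in I_s: a_s\prec z\}.
\]
Take intersections at limit lengths. Each point equals $a_s$ for exactly one $s$. Order the points lexicographically by these sequences, counting the end of a sequence as lying between $0$ and $1$. Under this linear order $\le$, each $I_s$ is convex, and for $z\in I_s$ we have $z<a_s$ if and only if $z\prec a_s$.

\smallskip
\noindent{\it Step 1: the sections of $\le$ are closed.} For non-empty $I_s$, let $U_s$ be the set of points strictly above all of $I_s$. For $y\in I_s$ put
\[
E(s,y)=U_s\cup\{z\in I_s: y\preceq z\}.
\]
We show by induction on the length of $s$ that all these sets are closed. This suffices, since $E(s,a_s)=\{z:a_s\le z\}$ and the argument for lower sections is symmetric.

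The case $s=\emptyset$ is clear. Successor steps follow from the identities
\[
E(s0,y)=E(s,y)\cup E(s,a_s),\qquad E(s1,y)=E(s,y)\cap E(s,a_s).
\]
Let $s$ have limit length $\lambda$, and let $y\in I_s$. Write $I_\xi,a_\xi,U_\xi,E_\xi$ for the objects belonging to $y$ and the initial segment of $s$ of length $\xi\le\lambda$.

Suppose $x\in\cl{E_\lambda}\setminus E_\lambda$. Then $x\ne y$, so $x$ has an open neighborhood $N$ with $y\notin\cl N$. For all large $\xi<\lambda$, the point $x$ lies outside the closed set $E_\xi$. Hence there is $z\in(N\cap E_\lambda)\setminus E_\xi$. Such a point lies in $U_\lambda\setminus U_\xi$. Thus, for some $\eta\in[\xi,\lambda)$ with $s(\eta)=0$,
\[
z\in I_\eta,\qquad y\prec a_\eta,\qquad a_\eta\preceq z,\qquad z\prec y .
\]
The last relation holds because $z\in I_\xi\setminus E_\xi$.

Choose such $z_n$ and $\eta_n$ with $\eta_1<\eta_2<\cdots$. For $m>n$, both $a_{\eta_m}\prec a_{\eta_n}$ and $z_m\prec a_{\eta_n}$. So $(a_{\eta_n})$ is monotone and has a limit $a$. Let $z$ be a cluster point of $(z_n)$. Since $\preceq$ has a closed graph, $a\preceq z$. Also $z\preceq a_{\eta_n}$ for all $n$, so $z\preceq a$. Therefore $z=a$. Now $y\preceq a$ and $z\preceq y$ give $z=y$, contrary to $z\in\cl N$.

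\smallskip
\noindent{\it Step 2: every menu has a greatest element.} Suppose the menu $S$ has none. Put $D=\{x: x<z\text{ for some }z\in S\}$, so that $S$ is cofinal in $D$. By Step 1 and the countable compactness of $S$, every countable subset of $D$ has an upper bound in $S$. So the cofinality $\kappa$ of $D$ is an uncountable regular cardinal.

Consider the sequences $s$ for which $I_s$ contains a non-empty final segment of $D$. They form a chain. If $s$ is in the chain, then so is $s1$ when $a_s\in D$, and so is $s0$ when $a_s\notin D$. Thus the chain has no longest member, and its union is not a member.

Let $P$ be the set of those $a_s\in D$ with $s$ in the chain. Then $P$ is cofinal in $D$. Otherwise, by induction along the chain, the points of $D$ above $P$ would lie in every $I_s$, and the union of the chain would be a member. Moreover, since $s1$ is in the chain whenever $a_s\in P$,
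\begin{equation}\label{eq:pivot}
\text{each $a\in P$ satisfies $a\preceq z$ for all sufficiently large $z\in D$.}
\end{equation}

Choose a strictly increasing cofinal sequence $(x_\alpha)_{\alpha<\kappa}$ in $D$, with its even terms in $P$ and its odd terms in $S$. Let $\Sigma=\{\alpha<\kappa:\cf\alpha=\omega\}$, a stationary and first countable subspace of $\kappa$. Every $\le$-increasing sequence of length $\omega$ is monotone, and converges to its supremum. So we may put
\[
c_\alpha=\sup_{\xi<\alpha}x_\xi\qquad(\alpha\in\Sigma).
\]
The map $\alpha\mapsto c_\alpha$ is continuous, strictly increasing and cofinal in $D$. Each $c_\alpha$ lies in $S$, and is also the limit of a sequence from $P$. By (\ref{eq:pivot}), $c_\alpha\preceq c_\beta$ for all sufficiently large $\beta\in\Sigma$.

Fix $n\ge1$. For $\bar\alpha\in\Sigma^n$ and $\beta\in\Sigma$ above all its coordinates, let $h(\bar\alpha,\beta)=1$ if
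\[
f(\{c_{\alpha_1},\dots,c_{\alpha_n},c_\beta\})=c_\beta,
\]
and let $h(\bar\alpha,\beta)=0$ otherwise. By Lemma \ref{l:basic}(a), $h$ is locally constant. By Fodor's pressing-down lemma, $h(\bar\alpha,\cdot)$ is eventually constant. Call its eventual value $H(\bar\alpha)$.

The function $H$ is continuous, because a single $\beta$ computes it on a convergent sequence and on its limit. It equals $1$ on the diagonal. So each $\alpha\in\Sigma$ has some $\gamma<\alpha$ such that $H=1$ on $(\Sigma\cap(\gamma,\alpha])^n$. Pressing down again gives $\gamma_n<\kappa$ such that $H=1$ whenever all coordinates exceed $\gamma_n$.

Put $E=\{c_\alpha:\alpha\in\Sigma,\ \alpha>\sup_n\gamma_n\}$. We have shown that for every finite $F\subset E$,
\begin{equation}\label{eq:wins}
f(F\cup\{c_\beta\})=c_\beta\quad\text{for all sufficiently large }\beta\in\Sigma.
\end{equation}
Since $f(\cl E)\in S$, there is $q\in S$ with $f(\cl E)<q$. Lemma \ref{l:basic}(b) gives a finite $F\subset E$ with $f(F\cup\{c\})<q$ for every $c\in E$. This contradicts (\ref{eq:wins}). Hence $\le$ is a weak well-ordering.

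\smallskip
\noindent{\it Step 3: the regular case.} Let $U$ be open and $x\in U$, and choose an open $V$ with $x\in V\subset\cl V\subset U$. We find an open convex neighborhood of $x$ inside $U$ by treating the two sides of $x$ separately.

If the closed set $\{z\le x\}\setminus U$ is non-empty, it has a greatest element $p<x$, and $(p,x]\subset U$. This settles the lower side.

If $\{z>x\}$ is non-empty, then $V$ and $X\setminus U$ cannot both be coinitial in it. Otherwise a decreasing sequence alternating between them would converge to a point of $\cl V\setminus U$. So there is $q>x$ such that $(x,q]$ lies in $U$ or misses $V$. In the first case use the open ray $\{z<q\}$. In the second, the ray $\{z\le x\}$ is itself open.
\end{proof}

The last construction follows Dowker (1955) in using a subspace of the product of an ordinal and a cube. The use of many cofinalities lets the argument be repeated inside each boundary.

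\begin{proof}[\bf Proof of Theorem \ref{t:big}]
Let $Y=[0,1]^n$, which is the Hilbert cube if $n=\infty$. Choose distinct uncountable regular cardinals $\lambda(k,y)$, for integers $k\ge0$ and $y\in Y$, such that $\lambda(k,y)<\lambda(k+1,y')$ for all $k,y,y'$. Let $\theta$ be a regular cardinal above them all, with its order topology, and put
\[
X=\{(\alpha,y)\in\theta\times Y:\ \cf\alpha=\lambda(k,y)\text{ for some }k\}.
\]
This space is Tychonoff, and its projection into $\theta$ is continuous and one-to-one. So $X$ is scattered, and the inverse of the ordinal order is a weak well-ordering. By (F1) it has a continuous and consistent choice function. Since $\theta$ has a clopen base, $\ind X\le\ind(\theta\times Y)\le n$.

Let $\mu\le\theta$ have uncountable cofinality. A {\it club} in $\mu$ is a closed unbounded subset. It contains unboundedly many ordinals of each infinite regular cofinality below $\cf\mu$. For $F$ closed in $X\cap(\mu\times Y)$, let $F^*$ be the closed set of all $y\in Y$ such that, for every neighborhood $O$ of $y$, the set
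\[
\{\alpha<\mu: F\cap(\{\alpha\}\times O)\ne\emptyset\}
\]
is unbounded in $\mu$. For each member $O$ of a countable base that meets $F^*$, the limit points of this set form a club. Their intersection is a club $E_F$, and since $F$ is closed,
\begin{equation}\label{eq:trace}
X\cap(E_F\times F^*)\subset F.
\end{equation}

\noindent{\it Claim. Let $\cf\mu>\lambda(m,y)$ for all $y$, let $E$ be a club in $\mu$, and let $C\subset Y$ be closed with $\ind C\ge m$. Then $S=X\cap(E\times C)$ has $\ind S\ge m$.}

\smallskip
For $m=0$ this says that $S$ is non-empty, which is clear. Let $m\ge1$. Choose $y\in C$ and an open $O\ni y$ such that every relatively open $W$ with $y\in W\subset C\cap\cl O$ has $\ind\partial_CW\ge m-1$. Let $\nu$ be the $\lambda(m,y)$th element of $E$. Then $\cf\nu=\lambda(m,y)$, the set $E\cap\nu$ is a club in $\nu$, and $(\nu,y)\in S$.

Let $U\subset E\times O$ be any open neighborhood of $(\nu,y)$ in $S$. Let $F_1$ and $F_2$ be the parts of its closure and its complement in $S$ that lie in $\nu\times Y$. Form $F_1^*$ and $F_2^*$ at $\nu$. For each $y'\in C$, unboundedly many points of $E\cap\nu$ have cofinality $\lambda(0,y')$. Hence $F_1^*\cup F_2^*=C$. Also $F_1^*\subset\cl O$, and $y\notin F_2^*$ because $U$ is open.

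Thus $C'=F_1^*\cap F_2^*$ contains the boundary in $C$ of $W=C\setminus F_2^*$, and $\ind C'\ge m-1$. By (\ref{eq:trace}), the boundary of $U$ in $S$ contains $X\cap((E_{F_1}\cap E_{F_2})\times C')$. By induction, that set has $\ind\ge m-1$. This proves the claim. Taking $\mu=E=\theta$ and $C=Y$ gives $\ind X=n$.

\smallskip
Finally, suppose $\dim\beta X<m$ for some finite $m\le n$. Let $(A_i,B_i)$, $i\le m$, be pairs of opposite faces of $Y$. The parts of $X$ over $A_i$ and over $B_i$ have disjoint closures in $\beta X$. The theorem on partitions therefore gives closed sets $F_i,G_i\subset X$ such that $F_i\cup G_i=X$, the set $F_i$ has no point over $B_i$, the set $G_i$ has no point over $A_i$, and $\bigcap_i(F_i\cap G_i)=\emptyset$.

Form $F_i^*$ and $G_i^*$ at $\theta$. They cover $Y$, and by (\ref{eq:trace}) they miss $B_i$ and $A_i$ respectively. The sets $F_i^*\cap G_i^*$ are thus partitions between opposite faces of the cube, and so have a common point $y$. By (\ref{eq:trace}) again, some point of $X$ over $y$ lies in every $F_i\cap G_i$, a contradiction.
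\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Artico, G., U. Marconi, J. Pelant, L. Rotter and M. Tkachenko (2002): ``Selections and suborderability,'' {\it Fund. Math.}, 175, 1--33.

Choban, M. (1970): ``Many-valued mappings and Borel sets I,'' {\it Trans. Moscow Math. Soc.}, 22, 258--280.

Debreu, G. (1964): ``Continuity properties of Paretian utility,'' {\it Internat. Econom. Rev.}, 5, 285--293.

van Douwen, E. K. (1990): ``Mappings from hyperspaces and convergent sequences,'' {\it Topology Appl.}, 34, 35--45.

Dowker, C. H. (1955): ``Local dimension of normal spaces,'' {\it Quart. J. Math.}, 6, 101--120.

Eilenberg, S. (1941): ``Ordered topological spaces,'' {\it Amer. J. Math.}, 63, 39--45.

Engelking, R. (1995): {\it Theory of Dimensions, Finite and Infinite}, Heldermann.

Engelking, R., R. W. Heath and E. Michael (1968): ``Topological well-ordering and continuous selections,'' {\it Invent. Math.}, 6, 150--158.

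Erd\H os, P. (1940): ``The dimension of the rational points in Hilbert space,'' {\it Ann. of Math.}, 41, 734--736.

Garc\'ia-Ferreira, S. and M. Sanchis (2004): ``Weak selections and pseudocompactness,'' {\it Proc. Amer. Math. Soc.}, 132, 1823--1825.

Gutev, V. (2007): ``Weak orderability of second countable spaces,'' {\it Fund. Math.}, 196, 275--287.

Gutev, V. (2008): ``Orderability in the presence of local compactness,'' {\it J. Math. Soc. Japan}, 60, 741--766.

Gutev, V. (2014): ``Selections and hyperspaces,'' in {\it Recent Progress in General Topology III}, Atlantis Press.

Gutev, V. (2021): ``Hyperspace selections avoiding points,'' arXiv:2110.06979.

Gutev, V. (2023): ``Extension of hyperspace selections,'' arXiv:2310.19085.

Gutev, V. (2026): ``On the variety of hyperspace selections,'' arXiv:2606.01431.

Gutev, V. and T. Nogura (2001a): ``Selections and order-like relations,'' {\it Appl. Gen. Topol.}, 2, 205--218.

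Gutev, V. and T. Nogura (2001b): ``Vietoris continuous selections and disconnectedness-like properties,'' {\it Proc. Amer. Math. Soc.}, 129, 2809--2815.

Gutev, V. and T. Nogura (2007): ``Selection problems for hyperspaces,'' in {\it Open Problems in Topology II}, Elsevier, 161--170.

Khan, M. A. and M. Uyan{\i}k (2018): ``Topological connectedness and behavioral assumptions on preferences: a two-way relationship,'' arXiv:1810.02004.

Kuratowski, K. (1932): ``Une application des images de fonctions \`a la construction de certains ensembles singuliers,'' {\it Mathematica (Cluj)}, 6, 120--123.

Michael, E. (1951): ``Topologies on spaces of subsets,'' {\it Trans. Amer. Math. Soc.}, 71, 152--182.

van Mill, J., J. Pelant and R. Pol (1996): ``Selections that characterize topological completeness,'' {\it Fund. Math.}, 149, 127--141.

van Mill, J. and E. Wattel (1981): ``Selections and orderability,'' {\it Proc. Amer. Math. Soc.}, 83, 601--605.

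Motooka, K. (2019): ``Weak selections and countable compactness,'' {\it Topology Proc.}, 53.

Nishimura, H. and E. A. Ok (2014): ``Non-existence of continuous choice functions,'' {\it J. Econom. Theory}, 153, 376--391.

Telg\'arsky, R. (1968): ``Total paracompactness and paracompact dispersed spaces,'' {\it Bull. Acad. Polon. Sci.}, 16, 567--572.
\endgroup

\end{document}
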